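\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[The Fujita exponent for interacting SDEs]{The Fujita exponent for interacting SDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fujita exponent for interacting SDEs on $\Z^d$ with superlinear drift and linear multiplicative noise, in every dimension and at every noise strength. It equals $1+2/d$ in the weak disorder phase of the associated directed polymer, critical point included, and it jumps to $1$ in the strong disorder phase. In particular, an arbitrarily weak noise destroys Fujita's phenomenon when $d\le2$. Whenever global solutions exist, we show that a localized profile of size $\epsilon$ blows up with probability $\epsilon^{q+o(1)}$, where $q$ is the critical moment exponent of the polymer.
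\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\lambda>0$. This paper concerns the system of It\^o equations
\begin{equation}\tag{ISDE}\label{eq:ISDE}
dU_t(x)=(\mathscr LU_t)(x)\,dt+b(U_t(x))\,dt+\lambda U_t(x)\,dB_t(x),\qquad x\in\Z^d,
\end{equation}
started from a bounded profile $U_0\ge0$ with $U_0\not\equiv0$. The $B(x)$ are independent standard Brownian motions, and $\mathscr L$ generates the rate one simple symmetric random walk $\mathcal X$. Throughout, $b:[0,\infty)\to[0,\infty)$ is locally Lipschitz and non-decreasing, $b(0)=0$, and Osgood's condition holds:
\begin{equation}\label{eq:osgood}
\int_\zeta^\infty\frac{du}{b(u)}<\infty\quad\text{for some }\zeta>0.
\end{equation}
As in \cite{JO1}, $U^{(J)}$ denotes the mild solution with drift $b(\cdot\wedge J)$, and $U$ is the {\it minimal solution}, the increasing limit of $U^{(J)}$ as $J\to\infty$. The {\it blowup event} is
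\[
\B:=\{\text{there is a }T<\infty\text{ such that }U_t(x)=\infty\text{ for all }t\ge T\text{ and all }x\}.
\]
Outside $\B$ the solution is finite at all times and sites; see \eqref{eq:duhamel}.

Joseph and Ovhal \cite{JO1} proved, for $d=1$, that very slowly decaying profiles blow up instantaneously. Here we ask when {\it every} profile blows up, however small and localized it is. For $\partial_tu=\Delta u+u^p$ this is Fujita's problem, and the answer is $p\le1+2/d$ \cite{Fu,Ha,Su}; see \cite{LinWu,Wu} for the lattice.

The answer for \eqref{eq:ISDE} involves the driftless system. Let $Z$ solve \eqref{eq:ISDE} with $b\equiv0$ and $Z_0=\one_{\{0\}}$. Its total mass $W_t:=\sum_xZ_t(x)$ is a positive martingale, the partition function of a directed polymer. One speaks of {\it weak disorder} if $\bP(W_\infty>0)>0$, and of {\it strong disorder} otherwise. With $\sup\emptyset=0$, put
\begin{align}
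\lambda_c&:=\sup\{\lambda>0:\ \text{weak disorder holds}\},\notag\\
q=q(\lambda)&:=\sup\Big\{r\ge1:\ \sum_x\E[Z_t(x)^r]\le1\text{ for all }t\ge0\Big\}.\label{eq:q}
\end{align}
We call $U_0$ {\it localized} if $\sum_xU_0(x)^\theta<\infty$ for some $\theta\in(0,1)$, and we write $\bP_f$ when $U_0=f$. The following is the main result.

\begin{theorem}\label{thm:main}
Suppose that $b(u)\asymp u^p$ as $u\downarrow0$, where $p>1$, and let $U_0$ be localized. Then
\[
\bP_{U_0}(\B)=1\qquad\text{if and only if}\qquad\lambda\le\lambda_c\ \text{ and }\ p\le1+\frac2d.
\]
In all other cases
\begin{equation}\label{eq:global}
0<\bP_{U_0}(\B)<1\qquad\text{and}\qquad\lim_{\epsilon\downarrow0}\frac{\log\bP_{\epsilon U_0}(\B)}{\log\epsilon}=q(\lambda).
\end{equation}
\end{theorem}

The two constants in the theorem have the following properties.

\begin{proposition}\label{prop:phase}
We have $\lambda_c=0$ if $d\le2$, and $0<\lambda_c\le\sqrt d$ if $d\ge3$. Moreover
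\[
q(\lambda)=\sup\Big\{r\ge1:\ \sup_t\E[W_t^r]<\infty\Big\}.
\]
If $\lambda>\lambda_c$ then $q(\lambda)=1$. If $\lambda\le\lambda_c$ then $q(\lambda)\ge1+2/d$, with strict inequality when $\lambda<\lambda_c$.
\end{proposition}

Take for example $b(u)=u^2$ on $\Z$. Without noise every nonzero profile blows up. With any $\lambda>0$, every localized profile gives a global solution with positive probability. For $d\ge3$ the classical exponent survives up to and including $\lambda_c$, and then drops to $1$ without taking intermediate values.

Theorem \ref{thm:main} is a special case of a result for general drifts. Let
\[
I(b):=\int_0^1\frac{b(u)}{u^{2+2/d}}\,du .
\]

\begin{theorem}\label{thm:general}
\begin{enumerate}[(a)]
\item Suppose that $\lambda\le\lambda_c$, that $I(b)=\infty$, and that $b(u)/u$ is comparable near $0$ to a non-decreasing function. Then $\bP_{U_0}(\B)=1$ for every $U_0$.
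\item The conclusion \eqref{eq:global} holds for every localized $U_0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\lambda<\lambda_c$ and $I(b)<\infty$;
\item $\lambda=\lambda_c$ and $b(u)=O(u^p)$ as $u\downarrow0$, for some $p>1+2/d$;
\item $\lambda>\lambda_c$ and $b(u)=o(u)$ as $u\downarrow0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Below $\lambda_c$ we thus recover the deterministic integral test (cf.\ \cite{LS}). At $\lambda=\lambda_c$ all powers are covered, but we do not decide the drifts with $I(b)<\infty$ that fail (ii).
\end{remark}

Work on pathwise blowup for stochastic heat equations has concentrated on the coefficients at infinity. With additive noise, Osgood's condition forces blowup on an interval \cite{BG}. On $\R$ it forces instantaneous blowup when the noise coefficient is bounded away from $0$ and $\infty$ \cite{FKN}. Multiplicative noise is treated in \cite{JO1,JO2}, and the competition between superlinear drift and superlinear noise in \cite{CZ,Sa,SZ}. Fujita's problem depends instead on $b$ near zero and on large times. The earlier stochastic results in this direction that we know of concern either blowup of moments \cite{LW1}, or a noise which is constant in space and can be removed by a change of variables \cite{DL}; see also \cite{LW2}. Moments cannot detect the transition in Theorem \ref{thm:main}. Indeed, for convex $b$, Jensen's inequality makes $\E U$ a supersolution of the deterministic equation for every $\lambda$.

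Our analysis of $Z$ owes much to the theory of directed polymers in discrete time. There, Junk \cite{J1} and Junk and Lacoin \cite{JL1,JL2} proved that the critical moment exponent is at least $1+2/d$ in weak disorder, that it governs the tail of the highest peak, that weak disorder holds at the critical point, and that strong disorder implies exponential decay. A related result in continuous space appears in \cite{HXX}. Moment bounds for point-to-point partition functions are proved in \cite{J2,JL3}. Propositions \ref{prop:phase}, \ref{prop:strong} and \ref{prop:moments} are continuous time counterparts of these results, and we claim no novelty for their statements. We prove them because the cited theorems concern different models. From \cite{JL1} we take the idea of restarting at the highest peak. The quadratic form in Proposition \ref{prop:moments} goes back to Carmona and Hu \cite{CH}, and the finite volume criterion in Proposition \ref{prop:strong} to Comets and Vargas \cite{CV}.

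The proof has three main steps. The first is a space-time estimate (Proposition \ref{prop:spacetime}). For $p>q$, a site of height $u$ produces a peak of height one with probability at least of order $u^p$. Hence only about $u^{-p}$ such space-time points can occur before the total mass doubles. This needs no quantitative decay of $Z$, and so it applies at $\lambda_c$. The second step (Proposition \ref{prop:global}) turns a space-time estimate for $Z$ into global existence for $U$, by stopping each time the mass created by the drift doubles. The third (Proposition \ref{prop:blowup}) is a multiscale lower bound, which prevents $U$ from tending to zero when $q>1$ and $I(b)=\infty$.

Sections \ref{sec:peaks} and \ref{sec:moments} deal with the driftless system. Almost sure blowup is proved in Section \ref{sec:blowup} and global existence in Section \ref{sec:global}. Section \ref{sec:proofs} puts these together.

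\textbf{Notation:} We write $a\lesssim a'$ if $a\le Ca'$, where $C$ may depend on $d,\lambda,b$ and on fixed exponents, and $a\asymp a'$ if also $a'\lesssim a$. The norm of $L^r(\bP)$ is $\|\cdot\|_r$, and that of $\ell^r(\Z^d)$ is $|\cdot|_r$. We set $G_t(x):=\bP(\mathcal X_t=x)$, $|x|:=\max_i|x_i|$ and $\Lambda_R:=\{x\in\Z^d:|x|\le R\}$. The filtration of the noise is $(\F_t)$.

\section{Peaks of the driftless system}\label{sec:peaks}

The goal of this section is to count the space-time points at which $Z$ exceeds a given level. We start with standard consequences of the Feynman--Kac formula; see \cite{CM}. For $s\le t$ let
\[
Z_{s,t}(y,x):=E_y\Big[\exp\Big(\lambda\int_s^tdB_r(\mathcal X_{r-s})-\frac{\lambda^2}2(t-s)\Big);\ \mathcal X_{t-s}=x\Big],
\]
where $E_y$ averages over the walk started at $y$. These kernels are continuous in $(s,t)$, are strictly positive for $s<t$, and satisfy the Chapman--Kolmogorov equation. They are independent over disjoint time intervals. The law of $Z_{s,t}$ is invariant under shifts and reflections, and, by time reversal, under the exchange of $x$ and $y$.

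For summable $f\ge0$, the driftless solution started at $f$ is $Z^f_t(x)=\sum_yf(y)Z_{0,t}(y,x)$. Put
\[
W_t^f:=|Z_t^f|_1,\qquad M_t^f:=|Z_t^f|_\infty,\qquad\tau^f_v:=\inf\{t\ge0:M^f_t\ge v\}.
\]
The superscript is omitted when $f=\one_{\{0\}}$, and $W^*:=\sup_tW_t$. The process $Z^f$ is continuous in $\ell^1$, and $W^f$ is a martingale with $d\langle W^f\rangle_t=\lambda^2|Z_t^f|_2^2\,dt$. Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\|Z_t^f(x)\|_r\le e^{\lambda^2(r-1)t/2}\,G_t*f(x),\qquad r\ge1 .
\end{equation}
We also have $G_t(x)\lesssim(1+t)^{-d/2}$ and, by Chernoff's bound, $G_t(x)\le e^{t-|x|}$. So for all $r\ge1$ and $\eta>0$ there is an $L\ge1$ such that
\begin{equation}\label{eq:cone}
\sum_{x\notin\Lambda_{Ln}}\ \sup_{t\le n}\|Z_t(x)\|_r^\eta\lesssim e^{-n},\qquad n\ge1.
\end{equation}

Let $a_t(r):=\sum_x\E[Z_t(x)^r]$. The Chapman--Kolmogorov equation implies
\begin{equation}\label{eq:super}
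a_{s+t}(r)\ge a_s(r)a_t(r)\quad\text{if }r\ge1,\qquad a_{s+t}(r)\le a_s(r)a_t(r)\quad\text{if }0<r\le1.
\end{equation}
The function $a_t(r)$ is log-convex in $r$, and $a_t(1)=1$. It is continuous in $(r,\lambda)$ by \eqref{eq:mink} and dominated convergence. Therefore, for $r\ge1$,
\begin{equation}\label{eq:closed}
r\le q\iff a_t(r)\le1\text{ for all }t\iff a_t(r)\text{ grows at most polynomially in }t,
\end{equation}
and $\{\lambda:q(\lambda)\ge r\}$ is closed in $(0,\infty)$. Keeping only the path that never jumps gives $a_t(r)\ge\exp(\lambda^2r(r-1)t/2-rt)$, whence
\begin{equation}\label{eq:qupper}
q\le1+2/\lambda^2 .
\end{equation}

\begin{lemma}\label{lem:upper}
\begin{enumerate}[(i)]
\item We have $\|W_t\|_q\lesssim(1+t)^d$, while $\sup_t\E[W_t^r]=\infty$ for $r>q$.
\item We have $\bP(\tau_v<\infty)\le v^{-q}$ for all $v>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\|Z_t(x)\|_q\le1$ and \eqref{eq:cone}. The second follows from $\E[W_t^r]\ge a_t(r)$ and \eqref{eq:closed}.

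For (ii), let $v>1$ and $T>0$. At time $\tau_v$ discard all the mass except that at a highest site, and repeat. The strong Markov property and Doob's inequality give
\[
\bP(\tau_v\le T)^k\le\bP(\tau_{v^k}\le kT)\le v^{-kq}\,\E[W_{kT}^q].
\]
Take $k$th roots and let $k\to\infty$, using (i). Then let $T\to\infty$.
\end{proof}

The next lemma is a converse which takes all sites into account. Let $N(f,u):=\#\{x:f(x)\ge u\}$.

\begin{lemma}\label{lem:boost}
Fix $p>q$. For every $\rho\in(0,1]$ there is a time $T(\rho)\lesssim\log(e/\rho)$ such that, uniformly in $\rho$, in $v>0$ and in summable $f\ge0$,
\begin{equation}\label{eq:boost}
\bP\big(M^f_{T(\rho)}\ge v\big)\gtrsim1\wedge\big(\rho^pN(f,\rho v)\big).
\end{equation}
Consequently
\begin{equation}\label{eq:count}
\E\int_0^{\tau_v^f}1\wedge\big(\rho^pN(Z^f_t,\rho v)\big)\,dt\lesssim\log(e/\rho)\,\bP(\tau^f_v<\infty).
\end{equation}
\end{lemma}

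\begin{proof}
Choose $q<p_1<p_2<p_3<p$. We claim that
\begin{equation}\label{eq:seed}
\bP(M_{t_1}>w)>w^{-p_3}\quad\text{for some }t_1>0\text{ and }w>1.
\end{equation}
Otherwise $\sup_t\E[M_t^{p_2}]<\infty$. Write $p_1=\eta+(1-\eta)p_2$ with $\eta\in(0,1)$. H\"older's inequality and \eqref{eq:cone} would give
\[
a_t(p_1)\le\E[M_t^{p_2}]^{1-\eta}\sum_xG_t(x)^\eta\lesssim(1+t)^d,
\]
contrary to \eqref{eq:closed}. By monotone convergence, \eqref{eq:seed} remains true if the Feynman--Kac formula is restricted to paths that stay in $\Lambda_R$, for a large integer $R$.

Let $k\ge1$ be the least integer with $w^k\ge1/\rho$, and set $T=T(\rho):=kt_1$. Call $y$ {\it successful} if $Z_{0,T}(y,\cdot)$, restricted to paths that stay in $y+\Lambda_{kR}$, is at least $w^k$ somewhere. By restarting at a highest site at the times $t_1,2t_1,\dots$, we see that $y$ is successful with probability at least $w^{-kp_3}\gtrsim\rho^{p_3}$. These events are independent for sites at mutual distance greater than $2kR$. The set $\{f\ge\rho v\}$ contains at least $(4kR+1)^{-d}N(f,\rho v)$ sites separated in this way, and if one of them is successful then $M_T^f\ge v$. Since $1-(1-\pi)^m\ge(1\wedge m\pi)/2$ and $\rho^{p_3}k^{-d}\gtrsim\rho^p$, we obtain \eqref{eq:boost}.

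By \eqref{eq:boost} and the Markov property,
\[
\E\Big[1\wedge\big(\rho^pN(Z_t^f,\rho v)\big);\ t<\tau_v^f\Big]\lesssim\bP(t<\tau^f_v\le t+T).
\]
The integral of the right side over $t\ge0$ is at most $T\,\bP(\tau_v^f<\infty)$. This proves \eqref{eq:count}.
\end{proof}

We can now prove the space-time estimate.

\begin{proposition}\label{prop:spacetime}
For every $p>q$,
\[
\E\Big[\Big(\int_0^\infty\sum_xZ_t(x)^p\,dt\Big)^{1/p}\Big]\lesssim\E[W^*].
\]
\end{proposition}

\begin{proof}
Fix $p'\in(q,p)$. Suppose $|f|_1<K$, and let $\sigma$ be the first time that $W^f$ reaches $K$. Then $\sigma\le\tau_K^f$. For $t<\sigma$ we have $N(Z_t^f,2^{-j}K)\le2^j$, and hence $2^{-jp'}N(Z_t^f,2^{-j}K)\le1$. Applying \eqref{eq:count} with exponent $p'$, $v=K$ and $\rho=2^{-j}$, we get
\[
\E\int_0^\sigma|Z_t^f|_p^p\,dt\le\sum_{j\ge1}(2^{1-j}K)^p\,\E\int_0^\sigma N(Z_t^f,2^{-j}K)\,dt\lesssim K^p\sum_{j\ge1}j\,2^{-j(p-p')}\lesssim K^p.
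\]
Now let $\sigma_k$ be the first time that $W$ reaches $2^k$. The intervals $[\sigma_k,\sigma_{k+1})$, $k\ge0$, cover $[0,\infty)$. By the strong Markov property and the conditional Jensen inequality,
\[
\E\Big[\Big(\int_{\sigma_k}^{\sigma_{k+1}}|Z_t|_p^p\,dt\Big)^{1/p};\ \sigma_k<\infty\Big]\lesssim2^k\,\bP(W^*\ge2^k).
\]
Summing over $k$ finishes the proof.
\end{proof}

The same lemma yields exponential decay when $q=1$.

\begin{proposition}\label{prop:strong}
If $q=1$, then for every $\theta\in[\frac12,1)$ there is a $c_\theta>0$ such that $\E[W_t^\theta]\lesssim e^{-c_\theta t}$.
\end{proposition}

\begin{proof}
Let $n$ be large and let $\Lambda:=\Lambda_{Ln}$, with $L$ given by \eqref{eq:cone} for $r=1$ and $\eta=\frac12$. Consider a probability vector $\mu$ with $\mu(\Lambda)\ge\frac12$. The sites where $\mu\ge1/(4|\Lambda|)$ carry mass at least $\frac14$. So there is a power of two $u\in[1/(8|\Lambda|),1]$ with $uN(\mu,u)\gtrsim1/\log n$. We apply \eqref{eq:boost} with $p=1+1/(4d)$, $v=2$ and $\rho=u/2$ to find
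\[
\bP\big(W^\mu_{T(\rho)}\ge2\big)\gtrsim n^{-1/4}/\log n .
\]
Note that $\sqrt w=\frac12(1+w)-\frac12(\sqrt w-1)^2$ and that $\sqrt{W^\mu}$ is a supermartingale. Hence, with $T:=C\log n$ and $C$ independent of $\mu$ and $n$, we have $\E\sqrt{W_T^\mu}\le1-n^{-1/3}$ for large $n$.

Use this with $\mu=Z_t/W_t$, where $t\le n$. If $\mu(\Lambda)<\frac12$ then $W_t\le2\sum_{x\notin\Lambda}Z_t(x)$. Thus \eqref{eq:cone} gives
\[
\E\sqrt{W_{t+T}}\le(1-n^{-1/3})\,\E\sqrt{W_t}+O(e^{-n}).
\]
After $\lfloor n/T\rfloor$ iterations we find $\E\sqrt{W_n}\le e^{-\sqrt n}$ for large $n$. So we can fix an $n$ for which
\[
a_n(\tfrac12)\le|\Lambda|e^{-\sqrt n}+O(e^{-n})<1.
\]
By \eqref{eq:super}, $\E\sqrt{W_{kn}}\le a_{kn}(\frac12)\le a_n(\frac12)^k$. This proves the case $\theta=\frac12$. The other cases follow from $\E W_t=1$ and H\"older's inequality.
\end{proof}

\section{Moments of the driftless system}\label{sec:moments}

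In this section we show that $W$ is bounded in $L^r$ for $r<q$, and that $Z$ spreads at the diffusive rate when $q>1+2/d$. Put $\bar a_n(r):=\sum_{k=0}^na_k(r)$. By \eqref{eq:mink} and the Markov property,
\begin{equation}\label{eq:unit}
a_{t+s}(r)\lesssim a_t(r)\ \text{ for }0\le s\le1,\qquad\text{and so}\qquad\bar a_n(r)\lesssim1+\int_0^na_t(r)\,dt .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $1<r<q$ and $\epsilon>0$, then $\bar a_n(r)\lesssim n^{\frac{q-r}{q-1}+\epsilon}$ for $n\ge1$.
\end{lemma}

\begin{proof}
We bound the integral in \eqref{eq:unit}. By \eqref{eq:cone}, the sites outside $\Lambda:=\Lambda_{Ln}$ contribute $O(1)$ for a suitable $L$. Let $N_t(u):=\#\{x\in\Lambda:Z_t(x)\ge u\}$. Take $p>q$ and $\rho:=(n|\Lambda|)^{-1/p}$, so that $\rho^pN_t(u)\le1$. We use \eqref{eq:count} before the time $\tau_{u/\rho}$ and the bound $N_t(u)\le|\Lambda|$ after it. Together with Lemma \ref{lem:upper}(ii), this gives
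\[
\E\int_0^nN_t(u)\,dt\lesssim\rho^{-p}\log(e/\rho)\,\bP(\tau_{u/\rho}<\infty)\le\rho^{q-p}\log(e/\rho)\,u^{-q}\lesssim n^\epsilon u^{-q}
\]
for all $u>0$, provided $p$ is close enough to $q$. Let $u_0:=n^{-1/(q-1)}$. Since $\E W_t=1$, the values of $Z$ below $u_0$ contribute at most $nu_0^{r-1}$ to the integral. The remaining values contribute at most a constant times
\[
\sum_{j\ge0}(2^{j+1}u_0)^r\,n^\epsilon(2^ju_0)^{-q}\lesssim n^\epsilon u_0^{r-q}.
\]
Both bounds are of the required order.
\end{proof}

A bound of this kind improves itself.

\begin{lemma}\label{lem:bootstrap}
Let $1+2/d<r\le2$ and $\alpha:=d(r-1)/2$. Suppose that $\bar a_n(r)\lesssim n^\gamma$ for some $0\le\gamma<(\alpha-1)\wedge1$. Then $a_t(r)\lesssim(1+t)^{-\alpha}$ and $\sup_t\E[W_t^r]<\infty$.
\end{lemma}

\begin{proof}
We suppress $r$ in $a_k$ and $\bar a_n$. For a bounded deterministic $\varphi\ge0$,
\[
\varphi*Z_n(x)=G_n*\varphi(x)+\lambda\sum_y\int_0^n(G_{n-s}*\varphi)(x-y)\,Z_s(y)\,dB_s(y).
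\]
Note that $G_s\le e^{t-s}G_t$ for $s\le t$. For $s\in[k-1,k]$ it follows that $G_{n-s}\le eG_{n-k+1}$ and, by \eqref{eq:mink}, that
\[
\E[Z_s(y)^2\mid\F_{k-1}]\lesssim\big(G_1*Z_{k-1}(y)\big)^2=\E[Z_k(y)\mid\F_{k-1}]^2.
\]
Two uses of the conditional Jensen inequality give $\E[(\int_{k-1}^kZ_s(y)^2ds)^{r/2}]\lesssim\E[Z_k(y)^r]$. Burkholder's inequality and the subadditivity of $u\mapsto u^{r/2}$ now yield
\begin{equation}\label{eq:vbe}
\E\big[(\varphi*Z_n(x))^r\big]\lesssim\sum_{k=0}^n\sum_y(G_{n-k+1}*\varphi)(x-y)^r\;\E[Z_k(y)^r].
\end{equation}

Let $Z'$ be an independent copy of $Z$, and let $0\le m\le n$ be integers. Reversing time on $[m,n]$ shows that, for each fixed $x$, the variables $Z_n(x)$ and $Z_m*Z'_{n-m}(x)$ have the same law. We sum \eqref{eq:vbe} over $x$ and apply it twice: to $Z$ conditionally on $Z'$, and then to $Z'$. Since $|G_t|_r^r\lesssim t^{-\alpha}$, the result is
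\[
a_n=\E\big[|Z_m*Z'_{n-m}|_r^r\big]\lesssim\sum_{k=0}^m\sum_{l=0}^{n-m}a_k\,a_l\,(n-k-l+2)^{-\alpha}.
\]
Average this over the integers $m\in[n/3,2n/3]$, for $n\ge6$. If $k\wedge l<n/6$ then $n-k-l\ge n/6$, so these terms contribute $O(\bar a_n^2n^{-\alpha})$. Any other pair $(k,l)$ occurs for at most $n-k-l+1$ values of $m$. Fix $\delta$ with $\gamma<\delta<(\alpha-1)\wedge1$. Then $n^{-1}\sum_{j=0}^n(j+2)^{1-\alpha}\lesssim n^{-\delta}$, and we arrive at
\begin{equation}\label{eq:rec}
a_n\lesssim\bar a_n^2\,n^{-\alpha}+n^{\gamma-\delta}\max_{n/6\le l\le2n/3}a_l .
\end{equation}

Suppose that $\bar a_n\lesssim n^{\gamma'}$ for some $\gamma'\in[0,\gamma]$. As $n^{\gamma-\delta}\to0$, induction on $n$ in \eqref{eq:rec} gives $a_n\lesssim n^{2\gamma'-\alpha}$. Since $2\gamma'+1-\alpha<\gamma'-(\delta-\gamma)$, summation shows that $\gamma'$ can be replaced by $(\gamma'-(\delta-\gamma))\vee0$. After finitely many steps we reach $\gamma'=0$, and then $a_n\lesssim n^{-\alpha}$. Non-integer times are covered by \eqref{eq:unit}. Finally, \eqref{eq:vbe} with $\varphi\equiv1$ reads $\E[W_n^r]\lesssim\bar a_n\lesssim1$.
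\end{proof}

\begin{proposition}\label{prop:moments}
\begin{enumerate}[(i)]
\item If $d\le2$ then $q<2$. If $d\ge3$ then $q\ge2$ for small $\lambda$.
\item If $q>1+2/d$, then $a_t(r)\lesssim(1+t)^{-d(r-1)/2}$ for some $r>1+2/d$.
\item If $1<r<q$, then $\|W^*\|_r<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\nu\ge0$ let $g_\nu:=\int_0^\infty e^{-\nu t}G_{2t}\,dt$. Put $\lambda_2:=g_0(0)^{-1/2}$, which is zero exactly when $d\le2$. Whenever $g=g_\nu$ is finite, it is maximal at the origin, vanishes at infinity, and satisfies $2\mathscr Lg=\nu g-\one_{\{0\}}$. By It\^o's formula, $Q_t:=\sum_xZ_t(x)(g*Z_t)(x)$ satisfies
\begin{equation}\label{eq:Q}
dQ_t=\big(\nu Q_t+\beta|Z_t|_2^2\big)dt+2\lambda\sum_xZ_t(x)(g*Z_t)(x)\,dB_t(x),\qquad\beta:=\lambda^2g(0)-1.
\end{equation}
We distinguish three cases.

If $\lambda<\lambda_2$, take $\nu=0$, so that $\beta<0$. From $\E Q_t\ge0$ we get $\int_0^\infty a_t(2)\,dt<\infty$. Lemma \ref{lem:bootstrap} applies with $r=2$ and $\gamma=0$. In particular $q\ge2$.

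If $\lambda>\lambda_2$, take $\nu>0$ so small that $\beta>0$. Then $g(0)\E[W_t^2]\ge\E Q_t\ge g(0)e^{\nu t}$, so $q<2$ by Lemma \ref{lem:upper}(i).

If $\lambda=\lambda_2$, then $d\ge3$, and $q\ge2$ because $\{\lambda:q(\lambda)\ge2\}$ is closed. We claim that $q=2$. Suppose that $q>2$. Then
\[
\frac{q-2}{q-1}<\Big(\frac d2-1\Big)\wedge1 .
\]
This is obvious for $d\ge4$. For $d=3$ it says that $q<3$, which follows from \eqref{eq:qupper}: the number $2/\lambda_2^2=2g_0(0)=1.516\ldots$ is the expected number of visits of the walk to its starting point \cite{Wa}. Lemmas \ref{lem:apriori} and \ref{lem:bootstrap} with $r=2$ therefore show that $W$ is bounded in $L^2$. But $\E[W_t^2]$ increases to $E[e^{\lambda^2\ell}]$, where $\ell$ is the total time that two independent walks spend together. This time is exponentially distributed with mean $g_0(0)=\lambda^{-2}$, so the limit is infinite. The claim follows.

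We have proved (i), and also (ii) for $\lambda<\lambda_2$. If $\lambda\ge\lambda_2$ and $q>1+2/d$, then $q\le2$, and Lemmas \ref{lem:apriori} and \ref{lem:bootstrap} apply to all $r<q$ close to $q$. This completes (ii). By Doob's inequality it also gives (iii) for $\lambda=\lambda_2$.

It remains to prove (iii) for $\lambda\ne\lambda_2$. With $\nu$ chosen as above, put
\[
F_t:=W_t^r-DW_t^{r-2}Q_t,\qquad D:=\lambda^2r(r-1)/\beta,\qquad\epsilon_t:=|g*Z_t|_\infty/W_t .
\]
In both cases $D\nu\ge0$. Also $Q_t\le\epsilon_tW_t^2$ and $0\le d\langle W,Q\rangle_t/dt\le2\lambda^2\epsilon_tW_t|Z_t|_2^2$. By \eqref{eq:Q} and It\^o's formula, the drift of $F$ is thus at most
\[
W_t^{r-2}|Z_t|_2^2\,\Big(-\tfrac12\lambda^2r(r-1)+C\epsilon_t\Big).
\]
We always have $\epsilon_t\le g(0)$. Since $g$ vanishes at infinity, $\epsilon_t$ is uniformly small when $M_t/W_t$ is small. Hence there is a $\delta>0$ such that, on $\{M_t\le\delta W_t\}$, the drift is nonpositive and $F_t\ge W_t^r/2$. On the complement, the drift, $|F_t|$ and $W_t^r$ are all at most $CM_t^r$. Localization and Fatou's lemma give
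\begin{equation}\label{eq:Wr}
\sup_t\E[W_t^r]\lesssim1+\E\big[\sup_tM_t^r\big]+\E\int_0^\infty M_t^r\,\one\{M_t>\delta W_t\}\,dt .
\end{equation}

The middle term is finite by Lemma \ref{lem:upper}(ii). For the last one, let $v>0$ and $K:=2v/\delta$. It\^o's formula for the bounded process $e^{-W_t/K}$ gives
\[
\frac1{2K^2}\,\E\int_{\tau_v}^\infty e^{-W_t/K}\,d\langle W\rangle_t\le\bP(\tau_v<\infty)\le1\wedge v^{-q}.
\]
If $v\le M_t<2v$ and $M_t>\delta W_t$, then $t\ge\tau_v$, $W_t\le K$ and $d\langle W\rangle_t\ge\lambda^2v^2dt$. So the expected measure of the set of such times is $O(1\wedge v^{-q})$. The last term of \eqref{eq:Wr} is therefore at most a constant times $\sum_{j\in\Z}2^{jr}(1\wedge2^{-jq})<\infty$. Doob's inequality completes the proof.
\end{proof}

\section{Almost sure blowup}\label{sec:blowup}

We now return to \eqref{eq:ISDE}. Almost surely, for all $s\le t$ and all $x$,
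\begin{equation}\label{eq:duhamel}
U_t(x)=\sum_yU_s(y)Z_{s,t}(y,x)+\int_s^t\sum_yb(U_r(y))Z_{r,t}(y,x)\,dr,
\end{equation}
where $b(\infty):=\infty$. The same identity holds for $U^{(J)}$ with the drift $b(\cdot\wedge J)$. Indeed, for $U^{(J)}$ and $s=0$, the stochastic Fubini theorem shows that the right side is a continuous mild solution of the linear equation with the bounded source $b(U^{(J)}\wedge J)$. By uniqueness it equals $U^{(J)}$. The Chapman--Kolmogorov equation gives general $s$, and monotone convergence gives \eqref{eq:duhamel}. Since the kernels are positive, $\B$ occurs as soon as one value $U_s(y)$ is infinite.

\begin{lemma}\label{lem:site}
For every $u>0$ there is a $c(u)>0$ such that, for all $s\ge0$ and all $U_0$, we have $\bP(\B\mid\F_s)\ge c(u)$ on $\{|U_s|_\infty>u\}$.
\end{lemma}

\begin{proof}
Condition on $\F_s$, relabel the time $s$ as $0$, and pick $x$ with $U_0(x)>u$. The path that never jumps gives
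\[
Z_{r,t}(x,x)\ge e_{r,t}:=\exp\big(\lambda(B_t(x)-B_r(x))-(1+\lambda^2/2)(t-r)\big).
\]
By \eqref{eq:osgood} there is a $K$ with $\int_K^\infty dv/b(v)<\frac12$. With a probability $c(u)>0$, we have $ue_{0,1}\ge2K$ and $e_{r,t}\ge\frac12$ for all $1\le r\le t\le2$. On this event \eqref{eq:duhamel} implies
\[
U_t(x)\ge y(t):=K+\frac12\int_1^tb(U_r(x))\,dr,\qquad1\le t\le2 .
\]
If $y(2)$ were finite, then $y'\ge b(y)/2$ almost everywhere, and so $\int_K^{y(2)}dv/b(v)\ge\frac12$. Hence $U_2(x)=\infty$.
\end{proof}

It is therefore enough to show that $|U_t|_\infty$ does not tend to zero. We first check that the noise rarely destroys much mass.

\begin{lemma}\label{lem:keep}
Suppose $q>1$. There is a $\kappa>0$ such that, uniformly over $A\ge2$, $0\le s\le t$, $R\ge0$ and $f\ge0$ supported in $\Lambda_R$,
\[
\bP\Big(\sum_{x\in\Lambda_{R+A\sqrt t}}Z_s^f(x)<\frac{|f|_1}{2A}\Big)\lesssim A^{-\kappa}.
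\]
\end{lemma}

\begin{proof}
We may assume $|f|_1=1$. Fix $r\in(1,q)$. For every probability vector $\mu$, Minkowski's inequality and Proposition \ref{prop:moments} give $\sup_t\|W^\mu_t\|_r\le\|W^*\|_r<\infty$. If $\sigma$ is the first time that $W^\mu$ equals $\frac12$, optional stopping yields
\[
1\le\tfrac12+\|W^*\|_r\,\bP(\sigma=\infty)^{1-1/r}.
\]
So $\bP(\sigma<\infty)\le1-c$, with $c>0$ independent of $\mu$. By the strong Markov property, $W^f$ reaches $2^{-k}$ with probability at most $(1-c)^k$. Hence $\bP(W_s^f<1/A)\lesssim A^{-\kappa}$ for some $\kappa\in(0,1]$. The mass of $Z_s^f$ outside $\Lambda_{R+A\sqrt t}$ has mean at most $\bP(|\mathcal X_s|>A\sqrt t)\le A^{-2}$. It therefore exceeds $1/(2A)$ with probability at most $2/A$.
\end{proof}

The next lemma measures the mass created between two times. Put $c_0:=1/(4\cdot5^d)$ and
\[
\mathcal E(s,A,m):=\Big\{\sum_{x\in\Lambda_{A\sqrt s}}U_s(x)\ge m\Big\}.
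\]

\begin{lemma}\label{lem:step}
Suppose that $q>1$, and that $b(u)\ge uh(u)$ for all $u>0$, where $h$ is positive and non-decreasing. For $1\le s<s'$, $A\ge2$ and $m>0$, let
\[
m':=\frac m{16A^2}\int_s^{s'}h\big(c_0mA^{-d-1}t^{-d/2}\big)\,dt .
\]
Then $\bP\big(\mathcal E(s,A,m)\setminus\mathcal E(s',3A,m')\big)\lesssim A^{-\kappa}$, uniformly in $s,s',A$ and $m$.
\end{lemma}

\begin{proof}
Condition on $\F_s$ and assume $\mathcal E(s,A,m)$. Choose $0\le f\le U_s$ supported in $\Lambda_{A\sqrt s}$ with $|f|_1=m$. Let $Y_t:=\sum_yf(y)Z_{s,t}(y,\cdot)$, so that $Y_t\le U_t$. Call $t\in[s,s']$ {\it good} if $Y_t$ has mass at least $m/(2A)$ in $\Lambda_{2A\sqrt t}$. This box has at most $(5A\sqrt t)^d$ sites. Those of its sites where $Y_t<c_0mA^{-d-1}t^{-d/2}$ therefore carry mass at most $m/(4A)$. At good times it follows that
\[
\sum_{y\in\Lambda_{2A\sqrt t}}b(Y_t(y))\ge w_t:=\frac m{4A}\,h\big(c_0mA^{-d-1}t^{-d/2}\big).
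\]
At good times let $\xi_t$ be the multiple of $b(Y_t)\one_{\Lambda_{2A\sqrt t}}$ with total mass $w_t$. At other times let $\xi_t:=0$. Then $\xi$ is adapted and $\xi_t\le b(U_t)$.

Call $(t,y)$ {\it fertile} if $Z_{t,s'}(y,\cdot)$ has mass at least $1/(2A)$ in $y+\Lambda_{A\sqrt{s'}}$. This event is independent of $\F_t$. Set
\[
D:=\int_s^{s'}w_t\,dt,\qquad D':=\int_s^{s'}\sum_y\xi_t(y)\one\{(t,y)\text{ is fertile}\}\,dt\le D.
\]
By Lemma \ref{lem:keep}, a given time fails to be good, and a given point fails to be fertile, with probability $O(A^{-\kappa})$. Hence $\E[D-D']\lesssim A^{-\kappa}D$, and so $\bP(D'<D/2)\lesssim A^{-\kappa}$. If $D'\ge D/2$, then by \eqref{eq:duhamel} the mass of $U_{s'}$ in $\Lambda_{3A\sqrt{s'}}$ is at least $D'/(2A)\ge m'$.
\end{proof}

\begin{proposition}\label{prop:blowup}
Suppose that $q>1$, that $I(b)=\infty$, and that $b(u)/u$ is comparable near $0$ to a non-decreasing function. Then $\bP_{U_0}(\B)=1$ for every $U_0$.
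\end{proposition}

\begin{proof}
Since $I(b)=\infty$, the drift is positive on $(0,\infty)$. Also $u/(2b(u))\le\int_{u/2}^udv/b(v)\to0$ as $u\to\infty$. So $h(u):=1\wedge\inf_{v\ge u}b(v)/v$ is positive and non-decreasing, $b(u)\ge uh(u)$, and $h(u)\asymp b(u)/u$ near $0$. The function
\[
\Phi(u):=\int_u^\infty h(v)v^{-1-2/d}\,dv
\]
is finite and decreasing, and $\Phi(0+)=\infty$. For $z>0$ a change of variables gives
\begin{equation}\label{eq:change}
\int_s^{s'}h(zt^{-d/2})\,dt=\frac2d\,z^{2/d}\Big[\Phi\big(z(s')^{-d/2}\big)-\Phi\big(zs^{-d/2}\big)\Big].
\end{equation}

Given $A_0\ge2$ and $m_0>0$, define
\[
A_k:=3^kA_0,\qquad m_k:=9^{(d+1)k}m_0,\qquad z_k:=c_0m_kA_k^{-d-1}=3^{(d+1)k}z_0 .
\]
Let $t_0:=1$. Since $\Phi(0+)=\infty$, we can define finite deterministic times $t_{k+1}>t_k$ by
\[
\int_{t_k}^{t_{k+1}}h(z_kt^{-d/2})\,dt=16\cdot9^{d+1}A_k^2 .
\]
As $h\le1$, we have $t_k\to\infty$. Let $\mathcal E_k:=\mathcal E(t_k,A_k,m_k)$. Lemma \ref{lem:step} gives $\bP(\mathcal E_k\setminus\mathcal E_{k+1})\lesssim A_k^{-\kappa}$, and therefore
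\begin{equation}\label{eq:allk}
\bP\Big(\bigcap_k\mathcal E_k\Big)\ge\bP(U_1(0)\ge m_0)-CA_0^{-\kappa},
\end{equation}
with $C$ independent of $A_0$ and $m_0$.

On $\mathcal E_k$ we have $|U_{t_k}|_\infty\ge m_k(3A_k\sqrt{t_k})^{-d}>u_k:=z_kt_k^{-d/2}$. Because $u_{k+1}\ge z_kt_{k+1}^{-d/2}$, it follows from \eqref{eq:change} that
\[
\Phi(u_{k+1})-\Phi(u_k)\le8d\cdot9^{d+1}A_k^2z_k^{-2/d}=8d\cdot9^{d+1}A_0^2z_0^{-2/d}\cdot3^{-2k/d}.
\]
The right side is summable. So $\Phi(u_k)$ is bounded, and $u_*:=\inf_ku_k>0$. By Lemma \ref{lem:site}, on $\bigcap_k\mathcal E_k$ we have $\bP(\B\mid\F_{t_k})\ge c(u_*)$ for every $k$. L\'evy's zero-one law shows that $\B$ occurs almost surely on $\bigcap_k\mathcal E_k$. Finally, $U_1(0)>0$ almost surely, so the right side of \eqref{eq:allk} tends to $1$ as $m_0\to0$ and $A_0\to\infty$.
\end{proof}

\section{Global solutions}\label{sec:global}

Here we bound the blowup probability of small profiles from above. We use two standard facts about the truncated systems. By uniqueness, $U=U^{(J)}$ until $|U^{(J)}_t|_\infty$ reaches $J$. By comparison,
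\begin{equation}\label{eq:linear}
b(u\wedge J)\le Lu\ \text{ for all }u\ge0\qquad\Longrightarrow\qquad U_t^{(J)}\le e^{Lt}Z_t^{U_0}.
\end{equation}

Call a convex function $\psi:[0,\infty)\to[0,\infty)$ {\it admissible} if $\psi(u)>0$ for $u>0$ and, for some $r_1>1$,
\[
b(u\wedge1)\le\psi(u),\qquad\psi(su)\le s^{r_1}\psi(u)\qquad(u\ge0,\ 0\le s\le1).
\]
The corresponding Luxemburg norm of a function $F$ on $[0,\infty)\times\Z^d$ is
\[
[F]_\psi:=\inf\Big\{c>0:\ \int_0^\infty\sum_x\psi\big(|F_t(x)|/c\big)\,dt\le1\Big\}.
\]
For $F\ge0$, admissibility implies
\begin{equation}\label{eq:modular}
1\wedge\Big(\int_0^\infty\sum_x\psi(F_t(x))\,dt\Big)^{1/r_1}\le[F]_\psi\le1\vee\int_0^\infty\sum_x\psi(F_t(x))\,dt .
\end{equation}

We also need the Garsia--Neveu lemma \cite[Chapter VI]{DM}. Let $I_t$ be continuous, adapted and non-decreasing with $I_0=0$, and let $Y\ge0$. If $\E[I_\infty-I_\sigma\mid\F_\sigma]\le\E[Y\mid\F_\sigma]$ for all stopping times $\sigma$, then $\|I_\infty\|_r\le r\|Y\|_r$ for all $r\ge1$.

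\begin{proposition}\label{prop:global}
Suppose that $q>1$ and that $\E[Z]_\psi<\infty$ for an admissible $\psi$. Then for every $r\in(1,q)$ we have $\bP_f(\B)\lesssim|f|_1^r$, uniformly over summable $f\ge0$.
\end{proposition}

\begin{proof}
The process $I_t:=[Z\one_{[0,t]}]_\psi$ is continuous, because $\sum_x\psi(Z_t(x)/c)\le\psi(W^*/c)$ for each $c>0$. By the triangle inequality and the strong Markov property,
\[
\E[I_\infty-I_\sigma\mid\F_\sigma]\le W_\sigma\,\E[Z]_\psi\le\E[W^*\mid\F_\sigma]\,\E[Z]_\psi .
\]
The Garsia--Neveu lemma and Proposition \ref{prop:moments}(iii) show that $[Z]_\psi\in L^r(\bP)$. Define the norm $[F]:=[F]_\psi+\sup_t|F_t|_1$. Let $X_{s,y}$ be this norm of $(t,x)\mapsto Z_{s,t}(y,x)\one\{t\ge s\}$. Then $X_{s,y}$ is independent of $\F_s$ and has the law of $X:=[Z]\in L^r(\bP)$.

We may assume $\epsilon:=|f|_1\in(0,1]$. Let $V:=U^{(1)}$ and $\xi_s(y):=b(V_s(y)\wedge1)$. The mass created by the drift, $H_t:=\int_0^t|\xi_s|_1\,ds$, is finite and continuous by \eqref{eq:linear}. By \eqref{eq:duhamel} and Minkowski's inequality,
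\[
[V\one_{[0,t]}]\le R_t:=\sum_yf(y)X_{0,y}+\int_0^t\sum_y\xi_s(y)X_{s,y}\,ds,\qquad0\le t\le\infty .
\]
For $j\ge0$ put
\[
\sigma_j:=\inf\{t:H_t\ge2^j\epsilon\},\qquad\pi_j:=2^j\epsilon\,\bP(\sigma_j<\infty)^{1/r},\qquad S_j:=\epsilon+\sum_{0\le i<j}\pi_i .
\]
Between $\sigma_j$ and $\sigma_{j+1}$ the process $H$ increases by at most $2^j\epsilon\one\{\sigma_j<\infty\}$. H\"older's inequality and the independence of $X_{s,y}$ from $\F_s$ therefore give
\[
\E\Big[\Big(\int_{\sigma_j}^{\sigma_{j+1}}\sum_y\xi_s(y)X_{s,y}\,ds\Big)^r\Big]\le(2^j\epsilon)^{r-1}\,\E\int_{\sigma_j}^{\sigma_{j+1}}\sum_y\xi_s(y)X_{s,y}^r\,ds\le\pi_j^r\,\E[X^r].
\]
In the same way $\|R_{\sigma_0}\|_r\le2\epsilon\|X\|_r$. Thus $\|R_{\sigma_j}\|_r\lesssim S_j$ for all $j$.

Let $k$ be the largest integer with $2^k\epsilon\le1$, and let $j\le k$. Since $\xi\le\psi(V)$, the first inequality in \eqref{eq:modular} shows that
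\begin{equation}\label{eq:Rlarge}
R_{\sigma_j}\ge(2^j\epsilon)^{1/r_1}\quad\text{on }\{\sigma_j<\infty\}.
\end{equation}
By Markov's inequality, $\pi_j\lesssim(2^j\epsilon)^{1-1/r_1}S_j$. Consequently
\[
S_k\le\epsilon\prod_{0\le j<k}\Big(1+C(2^j\epsilon)^{1-1/r_1}\Big)\lesssim\epsilon ,
\]
and hence $\bP(R_{\sigma_k}\ge\frac12)\lesssim\epsilon^r$. If $R_{\sigma_k}<\frac12$, then $\sigma_k=\infty$ by \eqref{eq:Rlarge}, and so $\sup_t|V_t|_1<\frac12$. In that case $U=V$ for all time and $\B$ does not occur.
\end{proof}

When $q=1$, a comparison with a linear equation is enough.

\begin{proposition}\label{prop:globalstrong}
Suppose that $q=1$ and that $b(u)=o(u)$ as $u\downarrow0$. Then for every $\theta\in[\frac12,1)$ we have $\bP_f(\B)\lesssim\sum_xf(x)^\theta$, uniformly over summable $f\ge0$.
\end{proposition}

\begin{proof}
By subadditivity and Proposition \ref{prop:strong}, $\E[(W_t^f)^\theta]\lesssim e^{-c_\theta t}\sum_xf(x)^\theta$. Choose $J>0$ so small that \eqref{eq:linear} applies with $L=c_\theta$. Then $\B$ requires $\sup_te^{Lt}W_t^f\ge J$. The maximal inequality for the supermartingale $(W^f)^\theta$ on the intervals $[n,n+1]$ gives
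\[
\bP_f(\B)\le\sum_{n\ge0}J^{-\theta}e^{\theta L(n+1)}\,\E[(W_n^f)^\theta]\lesssim\sum_xf(x)^\theta.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
The description of $q$ by the moments of $W$ follows from Lemma \ref{lem:upper}(i) and Proposition \ref{prop:moments}(iii). If $q>1$, then $W$ is uniformly integrable and weak disorder holds. If $q=1$, then $W_\infty=0$ by Proposition \ref{prop:strong}.

Suppose that $1<q<1+2/d$, and take $b(u)=\psi(u)=u^{1+2/d}$. Then $\E[Z]_\psi<\infty$ by Propositions \ref{prop:spacetime} and \ref{prop:moments}(iii). Proposition \ref{prop:global} gives $\bP_f(\B)<1$ for small $f$, which contradicts Proposition \ref{prop:blowup}. So weak disorder holds exactly on the set $\{\lambda:q(\lambda)\ge1+2/d\}$, and $q=1$ elsewhere. This set is closed in $(0,\infty)$, and it is contained in $(0,\sqrt d\,]$ by \eqref{eq:qupper}. By Proposition \ref{prop:moments}(i), it is empty for $d\le2$ and nonempty for $d\ge3$.

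Now let $\lambda<\lambda'$, $\varrho:=\lambda/\lambda'$, and let $B'$ be an independent copy of $B$. The Feynman--Kac formula gives
\[
W_t^{\lambda}(B)=\E\Big[W_t^{\lambda'}\big(\varrho B+\sqrt{1-\varrho^2}\,B'\big)\,\Big|\,B\Big],
\]
where the superscript now indicates the noise strength. Nelson's hypercontractivity theorem \cite{Ne} states that this averaging operator is a contraction from $L^{r'}$ to $L^r$ when $r'>1$ and $r-1=(r'-1)/\varrho^2$. Therefore
\[
q(\lambda)-1\ge(\lambda'/\lambda)^2\,(q(\lambda')-1).
\]
It follows that the weak disorder set is $(0,\lambda_c]$. Taking $\lambda'=\lambda_c$ shows that $q(\lambda)>1+2/d$ for $\lambda<\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (a) follows from Propositions \ref{prop:phase} and \ref{prop:blowup}. We prove (b) in three steps.

{\it Step 1: upper bounds for small profiles.} Suppose first that $q>1+2/d$ and $I(b)<\infty$. Since $b$ is non-decreasing,
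\begin{equation}\label{eq:sum}
\sum_{j\ge0}b(2^{-j})\,2^{j(1+2/d)}<\infty .
\end{equation}
Let $r_2>1+2/d$ be the exponent in Proposition \ref{prop:moments}(ii), and fix $r_1\in(1,1+2/d)$. By log-convexity, $a_t(r_i)\lesssim t^{-d(r_i-1)/2}$ for both $i=1,2$. Define
\[
\omega(v):=\int_0^v\big(s^{r_1-1}\wedge s^{r_2-1}\big)\,ds,\qquad\psi(u):=\omega(u)+\frac1{\omega(1/2)}\sum_{j\ge0}b(2^{-j})\,\omega(2^ju).
\]
The function $\omega$ is convex, $\omega(v)\le v^{r_1}\wedge v^{r_2}$, and $\omega(sv)\le s^{r_1}\omega(v)$ for $s\le1$. The series converges by \eqref{eq:sum}, and $\psi(u)\ge b(2^{-j})$ for $u\ge2^{-j-1}$. So $\psi$ is admissible. Since $d(r_1-1)/2<1<d(r_2-1)/2$, the substitution $t=2^{2j/d}s$ gives
\[
\E\int_0^\infty\sum_x\omega(2^jZ_t(x))\,dt\lesssim\int_0^\infty\min_{i=1,2}\Big(2^{jr_i}t^{-d(r_i-1)/2}\Big)dt\lesssim2^{j(1+2/d)} .
\]
By \eqref{eq:sum} and \eqref{eq:modular}, $\E[Z]_\psi<\infty$.

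This covers case (i), and also case (ii) unless $q=1+2/d$. In that remaining situation $p>q$. The function $\psi(u)=Cu^p$ is admissible for large $C$, and $\E[Z]_\psi<\infty$ by Propositions \ref{prop:spacetime} and \ref{prop:moments}(iii).

Thus Proposition \ref{prop:global} applies in cases (i) and (ii), and Proposition \ref{prop:globalstrong} applies in case (iii). In all three cases, for every $r<q$ we get $\bP_{\epsilon U_0}(\B)=O(\epsilon^r)$ as $\epsilon\downarrow0$. Fix $\theta\in[\frac12,1)$ with $\sum_xU_0(x)^\theta<\infty$. Since $|f|_1^\theta\le\sum_xf(x)^\theta$, the same propositions provide an $\eta>0$ such that
\begin{equation}\label{eq:small}
\sum_xf(x)^\theta\le2\eta\quad\Longrightarrow\quad\bP_f(\B)\le\tfrac12 .
\end{equation}

{\it Step 2: lower bounds.} Lemma \ref{lem:site} gives $\bP_{U_0}(\B)>0$. Choose $y$ with $U_0(y)>0$, and let $r>q$. For small $\epsilon$, apply \eqref{eq:boost} with exponent $r$, $f=\epsilon U_0$, $v=2$ and $\rho=\epsilon U_0(y)/2$. Since $U\ge Z^f$, Lemma \ref{lem:site} yields
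\[
\bP_{\epsilon U_0}(\B)\ge c(1)\,\bP\big(M^f_{T(\rho)}\ge2\big)\gtrsim(\epsilon U_0(y))^r .
\]
Together with Step 1, this proves the limit in \eqref{eq:global}.

{\it Step 3: large profiles can survive.} Let $m:=|U_0|_1$ and $J:=8m$. Choose $L$ as in \eqref{eq:linear}, and $t_0>0$ with $e^{Lt_0}\le2$. We claim that the event
\[
\mathcal A:=\Big\{\sup_{t\le t_0}W_t^{U_0}<4m,\quad\sum_xZ_{t_0}^{U_0}(x)^\theta\le\eta\Big\}
\]
has positive probability. Its first condition holds with probability at least $\frac34$. The sum in the second condition is almost surely finite, since its mean is at most $\sum_yU_0(y)^\theta\sum_xG_{t_0}(x)^\theta$.

Replace $B_t(x)$ by $B_t(x)-nt$ for $x\in\Lambda_n$ and $t\le t_0$. This decreases every Feynman--Kac weight, so it preserves the first condition. As $n\to\infty$, the weight at time $t_0$ of each path tends to zero, and by dominated convergence so does the sum. For large $n$ the shifted noise therefore lies in $\mathcal A$ with probability at least $\frac12$. By the Cameron--Martin theorem its law is equivalent to that of $B$ on $[0,t_0]$. This proves the claim.

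On $\mathcal A$, \eqref{eq:linear} shows that $U^{(J)}$ stays below $J$ up to time $t_0$. All higher truncations then agree with it on $[0,t_0]$, and $\sum_xU_{t_0}(x)^\theta\le2\eta$. The Markov property of the truncated systems and \eqref{eq:small} give $\bP_{U_0}(\B^c)\ge\bP(\mathcal A)/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $b(u)\asymp u^p$ near $0$ with $p>1$, then $b(u)=o(u)$, and $b(u)/u$ is comparable to the increasing function $u^{p-1}$. Moreover $I(b)=\infty$ exactly when $p\le1+2/d$. So Theorem \ref{thm:general}(a) applies if $\lambda\le\lambda_c$ and $p\le1+2/d$, and Theorem \ref{thm:general}(b) applies in every other case.
\end{proof}

\end{document}
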